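# The harmonic functional calculus on the S-spectrum for arbitrary bounded operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, De Martino, Pinton and Sabadini defined a harmonic functional calculus for quaternionic operators with commuting components. They proved that it is well posed and yields Riesz projectors when the real part vanishes and the other components have real spectra. We extend this calculus, and all calculi of the Dirac fine structure in every dimension, to arbitrary bounded operators. For commuting components, we replace the known hypotheses by a necessary and sufficient spectral condition. For noncommuting components, we characterize when the Riesz projector formulas hold and, for normal operators, when the calculi are well posed. We also determine when Fueter's theorem holds for an operator argument. For symmetric or skew-symmetric components on a Hilbert space, it holds exactly for orthogonal sums of solutions of the self-dual and anti-self-dual Yang–Mills equations.

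## 1. Introduction

### 1.1 Notation

Let $\mathbb A$ be either $\mathbb H$, in which case $n=3$, or the Clifford algebra $\mathbb R_n$ with $n\ge2$. Its imaginary units are $e_1,\dots,e_n$, its standard basis is $(e_A)$, and $e_0=1$. Put
$$x=x_0+\underline x=\sum_{j=0}^n x_je_j,\quad D=\sum_{j=0}^n e_j\partial_j,\quad \bar D=\sum_{j=0}^n\bar e_j\partial_j,\quad \Delta=D\bar D,\quad h=\frac{n-1}2 .$$
We call $L=D^p\bar D^q$ *admissible* if its order $N=p+q$ is positive and, when $n$ is odd, $p,q\le h$. For odd $n$ these are the factors of the Fueter–Sce map $\Delta^h$. The constant $c_L=L(x^N)$ is real and nonzero (Lemma 5). In $\mathbb H$ we have $c_D=-2$, $c_{\bar D}=4$ and $c_\Delta=-4$.

Let $V\neq 0$ be a real Banach space and $X=V\otimes\mathbb A$. The bounded right linear operators on $X$ form the algebra $\mathcal B(X)=\mathcal B(V)\otimes\mathbb A$. We write $B=\sum B_Ae_A$, $\bar B=\sum B_A\bar e_A$ and $\operatorname{Sc}B=B_\emptyset$. We call $B$

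- *scalar* if $B=\operatorname{Sc}B$;
- a *paravector operator* if $B=\sum_{j=0}^nB_je_j$, which is automatic for $\mathbb H$;
- *two-sided linear* if it commutes with $e_1,\dots,e_n$.

A paravector operator is two-sided linear if and only if it is scalar.

We write $f(T)$ for the S-functional calculus [8]. Unless stated otherwise, $f$ is left slice hyperholomorphic near the S-spectrum $\sigma_S(T)$. A *spectral set* is an open and closed subset $\sigma_1$ of $\sigma_S(T)$. We let $\chi$ be $1$ near $\sigma_1$ and $0$ near the rest of the spectrum. The *Riesz projector* of $\sigma_1$ is $P=\chi(T)$.

### 1.2 Previous results

Let $T$ be a paravector operator with commuting components. The $L$-calculus is obtained by applying $L$ to the slice Cauchy kernel and then replacing each $x_j$ by $T_j$. For $L=D$ in $\mathbb H$ this gives the harmonic calculus of [1]:
$$(Df)(T)=-\frac1\pi\int_{\partial(U\cap\mathbb C_J)}\mathcal Q_{c,s}(T)^{-1}\,ds_J\,f(s),\qquad \mathcal Q_{c,s}(T)=s^2-2sT_0+\sum_{j=0}^nT_j^2. \tag{1}$$
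The $L$-calculus is *well posed* if the resulting operator depends only on the germ of $Lf$ at $\sigma_S(T)$.

Section 5 of [1] asks whether (1) is always well posed. It proves this on connected domains, and also when $T_0=0$ and $T_1,T_2,T_3$ have real spectra. Under the latter hypotheses, Section 7 of [1] proves that
$$\tilde P=\frac1{2\pi}\int_{\partial(U_1\cap\mathbb C_J)}\mathcal Q_{c,s}(T)^{-1}ds_J\,s$$
is a projection commuting with $T$. Here $U_1$ isolates a spectral set.

Riesz projectors are also known for the $F$-calculus $L=\Delta^h$ [2], and for $\bar D$ in $\mathbb H$ [3]. The most general results I know are the following.

- Colombo, De Martino and Pinton [4, 5] construct the calculi for the admissible $L$ with $n$ odd. They prove well-posedness using McIntosh's monogenic calculus, under real-spectrum hypotheses on the components.
- Colombo, De Martino and Marques Da Costa [6] obtain Riesz projectors for $D$ and $D\Delta$ when $n=5$. Their calculi assume real spectra and one vanishing component.

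All of these works, and the unbounded theory [7], assume commuting components.

### 1.3 New results

For an arbitrary $T\in\mathcal B(X)$ and a constant coefficient differential operator $L$, define
$$f^L(T):=L_x\,f(T+x)\big|_{x=0}. \tag{2}$$
For a spectral set $\sigma_1$, put $I_k^L=(x^k\chi)^L(T)$.

**Theorem 1 (arbitrary operators).** Let $T\in\mathcal B(X)$ and let $L$ be admissible.

**(a)** The operator $f^L(T)$ exists. It is given by a slice Cauchy integral whose kernel is right slice hyperholomorphic on the whole S-resolvent set. For paravector operators with commuting components, it is the $L$-calculus of §1.2.

**(b)** If $P=\chi(T)$ is two-sided linear, then $(\chi f)^L(T)=Pf^L(T)$ for all $f$. In particular,
$$I_0^L=\dots=I_{N-1}^L=0,\qquad I_N^L=c_LP. \tag{3}$$
If every Riesz projector of $T$ is two-sided linear, for instance if $\sigma_S(T)$ is connected, then the $L$-calculus is well posed.

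**(c)** Conversely, if (3) holds for $L=D$, then $P$ is two-sided linear.

**(d)** If $V$ is a Hilbert space and $T$ is normal, the following are equivalent:

- every Riesz projector of $T$ is two-sided linear;
- the $\Delta$-calculus is well posed;
- the left and right $D$-calculi are both well posed.

The right $D$-calculus is $\sum_j\partial_jf(T+x)|_{x=0}\,e_j$, for right slice hyperholomorphic $f$.

Now let $T$ be a paravector operator with commuting components. Let $\mathcal C$ be the bicommutant of $T_0,\dots,T_n$ in $\mathcal B(V)\otimes\mathbb C$. It is a commutative, inverse-closed Banach algebra. For each character $\varphi$ of $\mathcal C$, we call the two roots $\lambda,\mu$ of
$$z^2-2\varphi(T_0)z+\sum_{j=0}^n\varphi(T_j)^2$$
a *linked pair*. We identify $u+iv\in\mathbb C$ with the sphere $\{u+Jv\}$, where $J$ runs over the unit vectors. Linked pairs then lie in $\sigma_S(T)$; see §5.

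**Theorem 2 (commuting components).** For every admissible $L$ and every spectral set $\sigma_1$, the following are equivalent:

1. no linked pair has exactly one member in $\sigma_1$;
2. $P$ is scalar;
3. $I^L_0=\dots=I^L_{N-1}=0$.

These conditions imply $I^L_N=c_LP$, and for $L=D\Delta^m$ they are equivalent to it. Consequently, **the $L$-calculus is well posed if and only if each linked pair lies in a single connected component of $\sigma_S(T)$.**

Moreover, put $K_k=I_k^D/c_D$, so that $\tilde P=K_1$. Then one always has
$$\tilde P^2-\tilde P=T\bar T\,K_0^2. \tag{4}$$
If $T$ is invertible, $\tilde P$ is a projection if and only if condition 1 holds.

**Corollary 3.** Suppose that the components commute, that $\sigma(T_0)\subset\mathbb R$, and that $\sigma(T_1^2+\dots+T_n^2)\subset[0,\infty)$. The spectral conditions hold in particular if all components have real spectra. Then every admissible calculus is well posed, and $c_L^{-1}I_N^L$ is the Riesz projector of $\sigma_1$. No component needs to vanish.

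Some hypothesis is necessary. Take $\mathbb A=\mathbb H$, $V=\mathbb R^2$ and $T=T_1e_1$ with $T_1^2=-1$. Then $\mathcal Q_{c,s}(T)=s^2-1$. For $\sigma_1=\{1\}$ we get $\tilde P=\frac12$ and $\chi^D(T)=-1$, although $D\chi=0$. So the question in [1, §5] has a negative answer in general.

Finally, let $\mathbb A=\mathbb H$. We say that $T$ has the *Fueter property* if $x\mapsto f^D(T+x)$ is harmonic for every polynomial $f=\sum x^kc_k$. Equivalently, $x\mapsto f^\Delta(T+x)$ is Fueter regular. For $M=\sum_{j=0}^3 M_je_j$ define the Yang–Mills operator
$$Y(M)=\sum_{j=0}^3[M_j,[M_j,M]].$$
We call $M$ *self-dual* (upper signs) or *anti-self-dual* (lower signs) if
$$[M_0,M_1]=\pm[M_2,M_3],\quad[M_0,M_2]=\pm[M_3,M_1],\quad[M_0,M_3]=\pm[M_1,M_2].$$
These conditions say that $\bar MM$, respectively $M\bar M$, is scalar. Commuting components satisfy both.

**Theorem 4 (Fueter's theorem for operators).** Let $\mathbb A=\mathbb H$ and $T\in\mathcal B(X)$.

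**(a)** $T$ has the Fueter property if and only if $Y\big(T(1-yT)^{-1}\big)=0$ for all small $y\in\mathbb H\otimes\mathbb C$. In particular, the property forces $Y(T)=0$.

**(b)** Let $T$ be self-dual or anti-self-dual, and let $f$ be left slice hyperholomorphic near $\sigma_S(T)\cup\sigma_S(\bar T)$. Then $f^D(T+x)$ is harmonic near $x=0$. If $T$ is self-dual, $f^D(T)$ is given by formula (1). Conversely, if (1) gives $f^D(T)$ for all polynomials, then $T$ is self-dual.

**(c)** Let $V$ be a Hilbert space and let each $T_j$ be symmetric or skew-symmetric. Then **$T$ has the Fueter property if and only if there is an orthogonal decomposition $V=V_+\oplus V_-$, reducing all $T_j$, with $T$ self-dual on $V_+$ and anti-self-dual on $V_-$.** If $T^*=\pm T$, the property holds if and only if the components commute.

There are many noncommuting examples in (c). Let $A,B$ be any bounded Hermitian operators on a complex Hilbert space, regarded as a real space with complex structure $\mathsf j$. Then $A+\mathsf jAe_1+Be_2+\mathsf jBe_3$ is self-dual.

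The description of the S-calculus by stem functions in §2 follows Vasilescu [9]. The algebras defined by $Y=0$ and by self-duality were studied by Connes and Dubois-Violette [10]. Written as $2\times2$ matrices, self-dual operators are Manin matrices, whose stability under inversion is known [11]. Links between Fueter analyticity in an ordinary quaternionic variable and self-dual gauge fields are classical; see [13].

## 2. Construction: proof of Theorem 1(a)

Adjoin a central imaginary unit $i$, and put $\mathcal R=\mathcal B(V)\otimes\mathbb C$ and $\mathfrak B=\mathcal R\otimes\mathbb A$. Elements of $\mathcal R$ are called scalar. The bar is extended $\mathbb C$-linearly, and $z^*$ denotes the complex conjugate of $z$. Let $\tau$ be the real automorphism of $\mathfrak B$ given by $i\mapsto-i$.

Let $\sigma(T)\subset\mathbb C$ be the spectrum of $T$ in $\mathfrak B$, and put $G=G(z)=(z-T)^{-1}$. We have
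$$\tau(z-T)=z^*-T,\qquad (z-T)(z^*-T)=T^2-2\operatorname{Re}(z)T+|z|^2.$$
Hence $\sigma(T)$ corresponds to $\sigma_S(T)$ under the identification of §1.3.

A function $f(u+Jv)=\alpha(u,v)+J\beta(u,v)$ has the holomorphic *stem* $F(u+iv)=\alpha(u,v)+i\beta(u,v)$. We write $\oint$ for $\frac1{2\pi i}\int dz$ over a contour around the spectrum that is symmetric about $\mathbb R$.

Put $\pi_J(B'+iB'')=B'+B''J$ for $B',B''\in\mathcal B(X)$. Let $R$ be a $\mathfrak B$-valued holomorphic function off $\sigma(T)$ with $R(z^*)=\tau R(z)$. Then $R^\flat(u+Jv)=\pi_JR(u+iv)$ is right slice hyperholomorphic, and
$$\frac1{2\pi}\int_{\partial(U\cap\mathbb C_J)}R^\flat(s)\,ds_J\,f(s)=\oint R(z)F(z). \tag{5}$$
Indeed, for intrinsic $f$ the left side is $\pi_J$ applied to the right side. The right side is fixed by $\tau$, hence by $\pi_J$. The general case follows by writing $f=\sum f_Ae_A$ with intrinsic $f_A$.

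The function $G^\flat$ is the left S-resolvent, so $f(T)=\oint GF$. For small $x$ the same contour surrounds $\sigma(T+x)$, and $(z-T-x)^{-1}=\sum_{k\ge0}G(xG)^k$ uniformly on it. Thus $f(T+x)$ is real analytic near $x=0$, and
$$f^L(T)=\oint R_LF,\qquad R_L(z)=L_x(z-T-x)^{-1}\big|_{x=0}=L_x\big[G(xG)^N\big]. \tag{6}$$
The kernel $R_L$ is a real noncommutative polynomial in $G,e_1,\dots,e_n$, homogeneous of degree $N+1$ in $G$. By (5), $f^L(T)$ is a slice Cauchy integral with kernel $R_L^\flat$, independent of $U$ and $J$.

Suppose $T$ is a paravector operator with commuting components. Then $(z-T-y)^{-1}$ is obtained from the rational function
$$(z-x)^{-1}=(z-\bar x)(z^2-2zx_0+|x|^2)^{-1}$$
by substituting $T_j+y_j$ for $x_j$. This substitution is a homomorphism that intertwines $\partial/\partial x_j$ and $\partial/\partial y_j$. So $R_L$ is $L_x(z-x)^{-1}$ with $x_j$ replaced by $T_j$. Applying $\pi_J$ gives the kernel of §1.2. ∎

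## 3. The scalar kernels

For odd $n$, the first formula in (8) below goes back to [12], and part (c) of the next lemma appears in [5]. We include complete proofs.

**Lemma 5.** Let $L$ be admissible, and put $a=(z-x)^{-1}$ and $b=(z-\bar x)^{-1}$.

**(a)** $La=\Pi_L(a,b)$, where $\Pi_L$ is a real homogeneous polynomial of degree $N+1$ that is divisible by $a$.

**(b)** $c_L=\Pi_L(1,1)\ne0$.

**(c)** On a connected axially symmetric open set, $Lf=0$ if and only if $f=\sum_{k<N}x^kc_k$ with $c_k\in\mathbb A$.

**(d)** $1\le\deg_b\Pi_L\le N$.

*Proof.* (a) Write $\underline x=r\omega$ with $r=|\underline x|$. For functions $A,B$ of $(x_0,r)$ we have the standard formula
$$D(A+\omega B)=(\partial_0+\omega\partial_r)(A+\omega B)-2hB/r.$$
Also $\bar D=2\partial_0-D$ and $a-b=(x-\bar x)ab$. For any polynomial $\Pi(a,b)$ it follows that
$$D\Pi=2b^2\partial_b\Pi-2h\,\delta\Pi,\qquad \bar D\Pi=2a^2\partial_a\Pi+2h\,\delta\Pi,\qquad \delta\Pi:=ab\,\frac{\Pi(a,b)-\Pi(b,a)}{a-b}. \tag{7}$$
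This proves (a). With the Pochhammer symbol, induction also gives
$$\Delta^ma=4^mm!\,(-h)_m\,a^{m+1}b^m,\qquad D\Delta^ma=2\cdot4^mm!\,(-h)_{m+1}(ab)^{m+1}. \tag{8}$$

(b) Take $z=1$. Evaluating (a) at $x=0$ gives $c_L=\Pi_L(1,1)$. We have $L=\bar D^{r}\Delta^m$ or $L=D^{r}D\Delta^m$ for some integers $r,m\geq 0$. By admissibility, the corresponding constant in (8) is nonzero.

Both $a=(1-x_0-\underline x)^{-1}$ and $ab=((1-x_0)^2-\underline x^2)^{-1}$ are power series in $x_0$ and $\underline x$ with nonnegative coefficients. Furthermore,
$$\bar D(x_0^j\underline x^k)=jx_0^{j-1}\underline x^k+\gamma_kx_0^j\underline x^{k-1},$$
where $\gamma_k=k$ for even $k$ and $\gamma_k=k+2h$ for odd $k$. Hence for $\psi=a^{m+1}b^m$ or $\psi=(ab)^{m+1}$,
$$\bar D^r\psi(0)\ge\partial_0^r\psi(0)>0.$$
The function $\psi=(ab)^{m+1}$ is invariant under $x\mapsto\bar x$, so for it $D^r\psi(0)=\bar D^r\psi(0)$. Thus $c_L\ne0$.

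(c) Polynomials of degree less than $N$ are annihilated by $L$. Conversely, let $Lf=0$ and $m=\max(p,q)$. Then $\Delta^mf=0$, so the Cauchy formula $f(x)=\oint aF$ and (8) give $\oint a^{m+1}b^mF=0$.

At $x=u\pm Jv$, multiply this identity on the left by $(1\mp iJ)/2$. This replaces $x,\bar x$ by $w=u+iv$ and $w^*$. Add the two resulting identities and apply the Wirtinger derivative $\partial_w$ repeatedly. We obtain
$$\oint\frac{F(z)}{(z-w)^{m+1+j}(z-w^*)^m}=0\qquad(j\ge0),$$
where the contour surrounds $w$ and $w^*$.

Fix a nonreal $w$. By Hermite interpolation, $F=H+(z-w)^m(z-w^*)^mE$, with $E$ holomorphic and $H$ a polynomial of degree less than $2m$. Uniqueness and $F(z^*)=\tau F(z)$ show that $H$ has coefficients in $\mathbb A$. The contribution of $H$ to the integral vanishes, since its integrand is rational and $O(z^{-2})$. Hence $E^{(j)}(w)=0$ for all $j$.

By the identity theorem, $f$ is a slice polynomial, so the equation $Lf=0$ holds everywhere. For real $x$ we have $a=b$, and so $Lf(x)=c_Lf^{(N)}(x)/N!$. Therefore $\deg f<N$.

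(d) The upper bound follows from (a). If $\Pi_L=c_La^{N+1}$, then $L$ annihilates every function with locally constant stem. One such function is $\underline x/|\underline x|$, contradicting (c). ∎

Only finitely many components of a neighbourhood of $\sigma_S(T)$ meet $\sigma_S(T)$. So Lemma 5(c) gives, for every $T$:
$$\text{the $L$-calculus is well posed}\iff I_k^L=0\text{ for all }k<N\text{ and all spectral sets.} \tag{9}$$

## 4. Proof of Theorem 1(b)–(d)

**(b)** The projector $P$ commutes with $G$ and with all $e_j$. Hence $PR_L$ and $(1-P)R_L$ are obtained from the polynomial $R_L$ by replacing $G$ with $PG$ and $(1-P)G$, respectively.

By Riesz theory, $(1-P)G$ extends holomorphically across $\sigma_1$, and $PG$ extends across the rest of the spectrum. The same then holds for $(1-P)R_L$ and $PR_L$. Therefore
$$\oint R_L\chi F=P\oint R_L\chi F=P\oint R_LF .$$
Now $L_x(T+x)^k$ equals $0$ for $k<N$ and $c_L$ for $k=N$. This gives (3), and well-posedness follows from (9).

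**(c)** Put $P(x)=\chi(T+x)$ and
$$W_j=\partial_jP(0),\qquad K=\sum_{j=0}^ne_jW_j=I_0^D,\qquad K'=\sum_{j=0}^nW_je_j.$$
Let $\nu_A$ be the number of units $e_1,\dots,e_n$ that anticommute with $e_A$. Then
$$\sum_{j=0}^ne_jPe_j=(1-n)P+2\sum_A\nu_AP_Ae_A. \tag{10}$$
Also, $P$ is two-sided linear exactly when $\nu_AP_A=0$ for all $A$.

Apply $D$ to $P(x)(T+x)$ and use $c_D=1-n$. This yields
$$I_1^D=I_0^DT+c_DP+2\sum_A\nu_AP_Ae_A,$$
which proves (c).

**(d)** The first condition implies the other two, by (b) and its mirror image for right functions.

If both $D$-calculi are well posed, then $K=K'=0$ for each spectral set. The same holds if the $\Delta$-calculus is well posed. Indeed, applying $\Delta$ to $(T+x)P(x)=P(x)(T+x)$ gives
$$I_1^\Delta=TI_0^\Delta+2K=I_0^\Delta T+2K'.$$

It remains to show that $K=K'=0$ makes $P$ two-sided linear. Differentiating $P(x)^2=P(x)$ and $[T+x,P(x)]=0$ gives
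$$PW_j=W_j(1-P),\qquad [T,W_j]=[P,e_j].$$
Multiplying the second identity on the left by $P$, we get
$$TPW_j-W_j(1-P)T=Pe_j(1-P).$$
Multiply on the left by $e_j$, sum over $j$, and take scalar parts. Using $\operatorname{Sc}(e_jB)=\operatorname{Sc}(Be_j)$ and (10), we obtain
$$\operatorname{Sc}\big(TPK'-K(1-P)T\big)=-2\sum_A\nu_A\,e_A^2\,P_A^2 .$$
Since $T$ is normal, $P$ is self-adjoint, which means $P_A^*=e_A^2P_A$. Thus $K=K'=0$ gives $\sum\nu_AP_A^*P_A=0$. So $\nu_AP_A=0$ for all $A$. ∎

## 5. Proof of Theorem 2 and Corollary 3

Put $Q_z=(z-T)(z-\bar T)=z^2-2zT_0+T\bar T\in\mathcal C$. If $z\notin\sigma(T)$, the components of $G(z)$ lie in $\mathcal C$. The bar is an anti-automorphism of $\mathcal C\otimes\mathbb A$, so $\bar G=(z-\bar T)^{-1}$. Hence $Q_z$ is invertible exactly when $z\notin\sigma(T)$, and linked pairs lie in $\sigma(T)$.

By §2 and Lemma 5, $R_L=\Pi_L(G,\bar G)$. In particular,
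$$K_k=\oint\chi(z) z^kQ_z^{-1}\in\mathcal C,\qquad P=K_1-\bar TK_0,\qquad\bar P=K_1-TK_0 .$$
Let $\varphi$ be a character with linked pair $\lambda,\mu$. The residue theorem gives
$$\varphi(K_0)=\begin{cases}\pm(\lambda-\mu)^{-1}&\text{if exactly one of $\lambda,\mu$ lies in }\sigma_1,\\0&\text{otherwise.}\end{cases} \tag{11}$$

**1 ⇒ 2.** By (11), $K_0$ is quasinilpotent. Hence so is the commuting product $P-\bar P=(T-\bar T)K_0$. Since $P$ and $\bar P$ are commuting idempotents, $(P-\bar P)^3=P-\bar P$. Therefore $P=\bar P$. As $P$ is a paravector operator, it is scalar.

**2 ⇒ 3**, together with $I_N^L=c_LP$, is Theorem 1(b).

**3 ⇒ 1.** Suppose a character $\varphi$ has $\lambda\in\sigma_1$ and $\mu\notin\sigma_1$. Extend $\varphi$ to a homomorphism $\mathcal C\otimes\mathbb A\to\mathbb C\otimes\mathbb A$, and put $t=\varphi(T)$. Then $t+\bar t=\lambda+\mu$ and $(t-\lambda)(t-\mu)=0$.

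The element $\varepsilon=t-\lambda$ is nonzero, because its scalar part is $(\mu-\lambda)/2$. It satisfies $t\varepsilon=\mu\varepsilon$ and $\bar t\varepsilon=\lambda\varepsilon$. Hence
$$\varphi(I_k^L)\,\varepsilon=\Big(\operatorname*{Res}_{z=\lambda}z^k\rho(z)\Big)\varepsilon,\qquad \rho(z)=\Pi_L\Big(\frac1{z-\mu},\frac1{z-\lambda}\Big).$$
Since $\Pi_L$ is homogeneous, $\rho$ has a pole at $\lambda$ of order exactly $d=\deg_b\Pi_L$. By Lemma 5(d), $1\le d\le N$. The residue of $(z-\lambda)^{d-1}\rho$ at $\lambda$ is nonzero, so $I_k^L\ne0$ for some $k<N$.

For $L=D\Delta^m$, the operator $I_N^L$ is scalar by (8). So in this case $I_N^L=c_LP$ implies condition 2.

The well-posedness criterion now follows from (9). Indeed, two points of a compact Hausdorff space lie in the same component exactly when no open and closed set separates them.

To prove (4), consider the matrix
$$C=\begin{pmatrix}0&-T\bar T\\1&2T_0\end{pmatrix}$$
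over $\mathcal C$. It satisfies $\det(z-C)=Q_z$, so its Riesz projector for $\sigma_1$ is
$$\oint\chi(z) Q_z^{-1}\begin{pmatrix}z-2T_0&-T\bar T\\1&z\end{pmatrix}=\begin{pmatrix}K_1-2T_0K_0&-T\bar TK_0\\K_0&K_1\end{pmatrix}.$$
Comparing the $(2,2)$ entries of this matrix and of its square gives (4).

If $T$ is invertible, then so is $Q_0=T\bar T$. In that case $\tilde P^2=\tilde P$ forces $K_0^2=0$, and (11) gives condition 1. Conversely, condition 1 gives $\tilde P=P$. This proves Theorem 2.

Under the hypotheses of Corollary 3, every linked pair has the form
$$\varphi(T_0)\pm i\sqrt{\varphi(T_1^2+\dots+T_n^2)}.$$
These are complex conjugates, so they represent the same sphere and condition 1 always holds. ∎

## 6. Proof of Theorem 4

From now on $\mathbb A=\mathbb H$.

### 6.1 The kernels

**Lemma 6.** For every $T$,
$$R_D=-2\bar GG,\qquad R_\Delta=-4G\bar GG,\qquad R_{D\Delta}=16\,\overline{Y(G)}\,G .$$

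*Proof.* Here write $G=(z-T-x)^{-1}$, so that $\partial_mG=Ge_mG$. For $B\in\mathfrak B$ we have
$$\sum_{m=0}^3e_mBe_m=-2\bar B,\qquad\sum_{m=0}^3e_mB\bar e_m=4\operatorname{Sc}B.$$
The first two formulas of the lemma follow at once. Next,
$$D(G\bar GG)=\Big(-2\bar GG\bar G+\sum_me_mG\,\overline{Ge_mG}-2\,\overline{G\bar GG}\Big)G .$$
In the bracket, the coefficient of $G_jG_kG_l$ is
$$-2(\bar e_je_k\bar e_l+\bar e_le_k\bar e_j)+4\delta_{jl}\bar e_k=-4(\delta_{jk}\bar e_l+\delta_{kl}\bar e_j-2\delta_{jl}\bar e_k).$$
Here we used $\bar e_je_k+\bar e_ke_j=e_j\bar e_k+e_k\bar e_j=2\delta_{jk}$. So the bracket equals
$$-4\sum_j\big(G_j^2\bar G+\bar GG_j^2-2G_j\bar GG_j\big)=-4\,\overline{Y(G)}.\qquad∎$$

### 6.2 Proof of (a)

Identify $\mathbb H\otimes\mathbb C$ with $M_2(\mathbb C)$, so that $M\in\mathfrak B$ becomes
$$M=\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}M_0+iM_1&M_2+iM_3\\-M_2+iM_3&M_0-iM_1\end{pmatrix},\qquad\bar M=\begin{pmatrix}d&-b\\-c&a\end{pmatrix}.$$
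For invertible $\ell,r\in M_2(\mathbb C)$, the map $x\mapsto\ell xr$ multiplies the quadratic form $\sum x_j^2=\det x$ by $\det\ell\det r$. Therefore
$$Y(\ell Mr+x)=\det\ell\,\det r\;\ell\,Y(M)\,r\qquad(x\in M_2(\mathbb C)). \tag{12}$$

Put $T^y=T(1-yT)^{-1}$, for $y$ in a small ball about $0$ in $M_2(\mathbb C)$. If $y=(z-x)^{-1}$, then
$$(z-T-x)^{-1}=y+yT^yy.$$
By the Neumann series and Lemma 6, the Fueter property says that $Y((z-T-x)^{-1})=0$ for each $x\in\mathbb H$ and all large $|z|$. By (12), this equation is equivalent to $Y(T^y)=0$ at $y=(z-x)^{-1}$. This proves sufficiency.

For necessity, fix a large $z$. The equation is holomorphic in the four coordinates of $x$, so it extends from small real to small complex coordinates. Thus the holomorphic function $y\mapsto Y(T^y)$ vanishes on an open subset of the ball, and hence on the whole ball. ∎

### 6.3 Proof of (b)

If $M$ is self-dual or anti-self-dual, then $Y(M)=0$. Indeed, each component of $Y(M)$ reduces to the Jacobi identity for the other three components of $M$.

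Let $T$ be self-dual. Then so is $Z=z-T-x$, and $Q=\bar ZZ=\sum Z_j^2$ is scalar. It is invertible for small $x$ and $z$ on a contour around $\sigma(T)\cup\sigma(\bar T)$. For $G=Z^{-1}$ we get
$$G=Q^{-1}\bar Z,\qquad\bar G=Q^{-1}Z,\qquad\bar GG=Q^{-1}.$$
So $G$ is self-dual and $Y(G)=0$. Lemma 6 gives harmonicity. It also gives $R_D=-2Q^{-1}$, which by (5) is formula (1).

If $T$ is anti-self-dual, use $Q=Z\bar Z$ instead. Then $G=\bar ZQ^{-1}$ and $G\bar G=Q^{-1}$, so again $Y(G)=0$.

Finally, suppose (1) gives $f^D(T)$ for all polynomials, with $U$ a large ball. Comparing Laurent coefficients shows that $\bar G(z)G(z)$ is scalar for large $z$. Hence $z^2G(z)-z$ is self-dual, and so is its limit $T$ as $z\to\infty$. ∎

### 6.4 Proof of (c)

Sufficiency follows from (b). Assume that $T$ has the Fueter property. Steps 1–3 are valid on any Banach space.

**Step 1: a commutator identity.** Fix $\ell,r\in SL_2(\mathbb C)$. Let $a,b,c,d$ be the entries of $M=\ell Tr$, and put
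$$u=[a,c],\qquad v=[a,b].$$
We have $2\sum_j\operatorname{ad}_{M_j}^2=\{\operatorname{ad}_a,\operatorname{ad}_d\}-\{\operatorname{ad}_b,\operatorname{ad}_c\}$, where braces denote anticommutators. So the $(1,1)$ entry of $2Y(M)$ is
$$\eta=-[a,[a,d]]+[b,u]+[c,v].$$

Let $E=\operatorname{diag}(1,0)$ and
$$M(t)=M(1-tEM)^{-1}=\ell\,T^{\,t\,rE\ell}\,r.$$
By (a) and (12), the corresponding $\eta(t)$ vanishes for small $t$. The equation $M'=MEM$ gives
$$a'=a^2,\quad b'=ab,\quad c'=ca,\quad d'=cb,\qquad u'=au+2ua,\quad v'=2av+va.$$
By the Leibniz rule,
$$\begin{aligned}
[a,[a,d]]'&=2\{a,[a,[a,d]]\}+[a,u]b+c[a,v]+2uv,\\
[b,u]'&=2\{a,[b,u]\}+[a,u]b-2uv-vu,\\
[c,v]'&=2\{a,[c,v]\}+c[a,v]-2uv-vu.
\end{aligned}$$
Thus $\eta'=2\{a,\eta\}-6uv-2vu$, and consequently $3u(t)v(t)+v(t)u(t)=0$.

Now let $a,b,c,u,v$ denote the values at $t=0$, and put $g=(1-ta)^{-1}$. Then
$$a(t)=ag,\quad b(t)=gb,\quad c(t)=cg,\qquad u(t)=gug^2,\quad v(t)=g^2vg.$$
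Cancelling one factor $g$ on each side, we obtain for all small $t$
$$3\,ug^4v+gvg^2ug=0. \tag{13}$$

**Step 2: symmetry.** For $\xi,\zeta\in\mathbb C^2$ put $T(\xi,\zeta)=\xi^{\mathsf T}T\zeta\in\mathcal R$. Let $\langle\cdot,\cdot\rangle$ be the determinant pairing on $\mathbb C^2$. Since
$$\Lambda^2(\mathbb C^2\otimes\mathbb C^2)=(\Lambda^2\mathbb C^2\otimes S^2\mathbb C^2)\oplus(S^2\mathbb C^2\otimes\Lambda^2\mathbb C^2),$$
there are symmetric bilinear $\mathcal R$-valued maps $\mathbf u,\mathbf v$ such that
$$[T(\xi,\zeta),T(\xi',\zeta')]=\langle\xi,\xi'\rangle\,\mathbf u(\zeta,\zeta')+\langle\zeta,\zeta'\rangle\,\mathbf v(\xi,\xi'). \tag{14}$$

Let $\ell$ have rows $\xi,\xi'$ and let $r$ have columns $\zeta,\zeta'$. In the notation of Step 1,
$$u=\mathbf u(\zeta,\zeta),\quad v=\mathbf v(\xi,\xi),\quad2\mathbf u(\zeta,\zeta')=[a,d]+[b,c],\quad2\mathbf v(\xi,\xi')=[a,d]-[b,c].$$
The Jacobi identity gives $[a,[b,c]]=[b,u]-[c,v]$. Hence
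$$2[a,\mathbf u(\zeta,\zeta')]-2[b,u]=-\eta=0,\qquad2[a,\mathbf v(\xi,\xi')]-2[c,v]=-\eta=0.$$
These identities hold for all $\ell,r\in SL_2(\mathbb C)$. Apply them to the bases $(\epsilon_1,\epsilon_2)$ and $(\epsilon_2,-\epsilon_1)$, where $\epsilon_1,\epsilon_2$ is the standard basis of $\mathbb C^2$. This shows that
$$\begin{gathered}
[T(\xi,\zeta_1),\mathbf u(\zeta_2,\zeta_3)]\ \text{ is symmetric in }\zeta_1,\zeta_2,\zeta_3,\\
[T(\xi_1,\zeta),\mathbf v(\xi_2,\xi_3)]\ \text{ is symmetric in }\xi_1,\xi_2,\xi_3.
\end{gathered} \tag{15}$$

Let $\mathcal U$ and $\mathcal V$ be the complex spans of the values of $\mathbf u$ and $\mathbf v$. With $\ell=r=1$, the space $\mathcal U$ is spanned by $[a,c]$, $[b,d]$ and $[a,d]+[b,c]$. Up to constants, these are the entries of the traceless part of $\bar TT$. In the same way, $\mathcal V$ corresponds to $T\bar T$. Thus
$$\mathcal U=\operatorname{span}\{[T_0,T_j]-[T_k,T_l]\},\qquad\mathcal V=\operatorname{span}\{[T_0,T_j]+[T_k,T_l]\}, \tag{16}$$
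where $(j,k,l)$ runs over the cyclic permutations of $(1,2,3)$.

**Step 3: words.** Let $k\ge0$. Suppose that $\mathcal Uw\mathcal V=\mathcal Vw\mathcal U=0$ for all words $w$ in $T_0,\dots,T_3$ of length less than $k$. This is vacuous for $k=0$. We claim that for every word $w$ of length $k$,
$$\tilde v\,w\,\tilde u=-\binom{k+3}2\,\tilde u\,w\,\tilde v\qquad(\tilde u\in\mathcal U,\ \tilde v\in\mathcal V). \tag{17}$$

Consider the multilinear expression
$$\Psi=\mathbf u(\zeta_{k+1},\zeta_{k+2})\,T(\xi_1,\zeta_1)\cdots T(\xi_k,\zeta_k)\,\mathbf v(\xi_{k+1},\xi_{k+2}),$$
and let $\Psi'$ be the same product with its first and last factors exchanged.

By (14), exchanging two adjacent factors $T(\cdot,\cdot)$ changes $\Psi$ by an element of $\mathcal Uw'(\mathcal U+\mathcal V)w''\mathcal V$, where $w',w''$ are combinations of words shorter than $k$. This element is zero by hypothesis. So the middle factors can be permuted freely.

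Again by hypothesis, $\Psi$ is unchanged if the initial product $\mathbf u\,T(\xi_1,\zeta_1)$ is replaced by the commutator of its two factors. The same holds for the final product $T(\xi_k,\zeta_k)\,\mathbf v$. By (15), $\Psi$ is therefore symmetric in all the $\zeta_j$, and separately in all the $\xi_j$. The same argument applies to $\Psi'$.

By polarization, it suffices to compare $\Psi$ and $\Psi'$ when all $\zeta_j=\zeta\ne0$ and all $\xi_j=\xi\ne0$. For suitable $\ell,r\in SL_2(\mathbb C)$ we then have $\Psi=ua^kv$ and $\Psi'=va^ku$. Since $ua^jv=va^ju=0$ for $j<k$, the coefficient of $t^k$ in (13) gives
$$3\binom{k+3}3ua^kv+(k+1)\,va^ku=0.$$
This proves (17).

**Step 4: adjoints.** Now let $V$ be a Hilbert space, with $T_j^*=\theta_jT_j$ and $\theta_j=\pm1$.

Suppose first that $\theta_0\theta_1\theta_2\theta_3=-1$. This includes the cases $T^*=\pm T$. By (16), $\mathcal U^*=\mathcal V$. Taking $k=0$ and $\tilde v=\tilde u^*$ in (17) gives
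$$\tilde u^*\tilde u+3\tilde u\tilde u^*=0.$$
Hence $\mathcal U=\mathcal V=0$, so the components commute and we may take $V_+=V$.

Suppose next that $\theta_0\theta_1\theta_2\theta_3=1$. Then $\mathcal U^*=\mathcal U$ and $\mathcal V^*=\mathcal V$. Under the hypothesis of Step 3, apply (17) to $\tilde u^*,w^*,\tilde v^*$ and take adjoints. This gives
$$\tilde u\,w\,\tilde v=-\binom{k+3}2\,\tilde v\,w\,\tilde u .$$
Since $\binom{k+3}2\ge3$, this identity and (17) force both products to vanish. By induction on $k$, we have $\mathcal Uw\mathcal V=0$ for every word $w$.

Let $V_+\subset V$ be the closed span of the ranges of all $w\tilde v$, where $w$ is a word and $\tilde v$ is one of the three real generators of $\mathcal V$ in (16). This subspace is invariant under every $T_j=\pm T_j^*$, so it is reducing.

The operators in $\mathcal U$ vanish on $V_+$, so $T$ is self-dual there. The generators of $\mathcal V$ map $V_-=V_+^\perp$ into $V_+\cap V_-=\{0\}$, so $T$ is anti-self-dual on $V_-$. ∎
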